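\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Avoiding an interval: a short proof]{Conditioning stable processes to avoid an interval: one short proof for all indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"oring, Kyprianou and Wei{\ss}mann showed that a stable process with two-sided jumps can be conditioned to avoid an interval, and that the result is a transient Doob $h$-transform with explicit $h$. Their proof uses different fluctuation identities for $\alpha<1$, $\alpha=1$ and $\alpha>1$.

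We give a single elementary argument for all $\alpha\in(0,2)$. A product of two gamma integrals identifies $h$ as the limit of the centred resolvents of a beta density. Stopping these resolvents gives one identity, from which both the harmonicity of $h$ and the tail of the hitting time follow. Apart from basic properties of stable processes, the only input is Karamata's Tauberian theorem.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T$ be the time at which a Markov process first enters a given set. To condition the process never to enter the set, one looks for the limit
\begin{equation}\label{cond}
\lim_{s\to\infty}\mP^x(\Lambda\mid t+s<T),\qquad \Lambda\in\cF_t .
\end{equation}
The expected answer is a Doob transform by a positive harmonic function of the killed process. For Brownian motion and the negative half-line the function is $h(x)=x$, and the limit is the three-dimensional Bessel process. Similar results, often with an exponential time in place of $s$, are available for L\'evy processes avoiding a half-line (Chaumont and Doney \cite{CD}) or a point (Pant\'i \cite{Pa}, Yano \cite{Ya}).

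\smallskip

For stable processes with two-sided jumps and a bounded interval, the limit \eqref{cond} was found by D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW}. Later work treats finite variance (D\"oring et al.\ \cite{DWW}), one-sided jumps (Lenthe and Wei{\ss}mann \cite{LW}) and more general bounded sets (Iba \cite{Iba}). The aim of this note is a short, self-contained proof of the conditioning theorem of \cite{DKW} and of the two theorems that accompany it.

\smallskip

Under $\mP^x$, let $X$ be a strictly stable process of index $\alpha\in(0,2)$ issued from $x$, and let $(\cF_t)_{t\ge0}$ be its naturally enlarged filtration. Put $\rho=\mP^0(X_1\ge0)$ and $\hat\rho=1-\rho$. After a linear change of time, which affects none of the theorems,
\begin{equation}\label{Psi}
\mE^0[\e^{\ii\theta X_t}]=\e^{-t\Psi(\theta)},\qquad
\Psi(\theta)=|\theta|^\alpha\,\e^{\ii\pi\alpha(\frac12-\rho)\sgn\theta}.
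\end{equation}
We assume throughout that $X$ has jumps of both signs, which means that $\alpha\rho$ and $\alpha\hat\rho$ lie in $(0,1)$. This covers all processes considered in \cite{DKW}, and also the Cauchy process with drift ($\alpha=1$, $\rho\ne\frac12$). By translation and scaling it is enough to treat the interval $[-1,1]$, so from now on
\[
T=\inf\{t\ge0: X_t\in[-1,1]\}.
\]
A function $h$ which is strictly positive outside $[-1,1]$ is called \emph{harmonic} for the process killed at $T$ if
\begin{equation}\label{harm}
\mE^x\big[\1_{\{t<T\}}h(X_t)\big]=h(x),\qquad |x|>1,\ t\ge0 .
\end{equation}
Its Doob transform (see Chung and Walsh \cite[Chapter 11]{CW}) is the family of probability laws given by
\begin{equation}\label{doob}
\mP^{\updownarrow,x}(\Lambda)=\mE^x\Big[\1_\Lambda\1_{\{t<T\}}\frac{h(X_t)}{h(x)}\Big],\qquad \Lambda\in\cF_t,\ |x|>1 .
\end{equation}
For $z>1$ write $\psi_{\alpha\rho}(z)=(z-1)^{\alpha\hat\rho-1}(z+1)^{\alpha\rho-1}$, and define $\psi_{\alpha\hat\rho}$ by exchanging $\rho$ and $\hat\rho$. Let $c=\Gamma(2-\alpha)/\pi$.

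\begin{theorem}\label{thm_harmonic}
The function
\[
h(x)=
\begin{cases}
c\,\sin(\pi\alpha\hat\rho)\int_1^x\psi_{\alpha\rho}(z)\,\dd z, & x>1,\\[3pt]
0, & |x|\le1,\\[3pt]
c\,\sin(\pi\alpha\rho)\int_1^{|x|}\psi_{\alpha\hat\rho}(z)\,\dd z, & x<-1,
\end{cases}
\]
is harmonic for the process killed at $T$.
\end{theorem}

The February 2018 preprint of \cite{DKW}, which is the version we refer to, states $h$ without the constant factors. If $\rho=\frac12$ or $\alpha=1$ the two factors are equal and cancel in \eqref{doob}. In all other cases they are needed, and the statements are false without them; see Remark \ref{rem}.

\smallskip

The main theorem identifies the limit \eqref{cond} with the Doob transform by this $h$.

\begin{theorem}\label{thm_cond}
For $|x|>1$ and $t\ge0$,
\[
\lim_{s\to\infty}\mP^x(\Lambda\mid t+s<T)=\mP^{\updownarrow,x}(\Lambda),
\]
uniformly in $\Lambda\in\cF_t$.
\end{theorem}

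The last theorem says that the conditioned process is transient.

\begin{theorem}\label{thm_trans}
For $|x|>1$ and every compact $K\subset\mR$, the occupation time $\int_0^\infty\1_{\{X_t\in K\}}\,\dd t$ has finite mean under $\mP^{\updownarrow,x}$. In particular it is $\mP^{\updownarrow,x}$-almost surely finite.
\end{theorem}

In \cite{DKW}, harmonicity comes from the law of the point of closest reach if $\alpha<1$, from ladder potentials of a Markov additive process if $\alpha=1$, and from the Riesz--Bogdan--\.Zak transform and the point of furthest reach if $\alpha>1$. For $\alpha\geq1$ the tail of $T$ is quoted from Blumenthal et al.\ \cite{BGR} and Port \cite{Po}. Port's limit is then matched with $h$ through a Green function of Profeta and Simon \cite{PS}.

A more direct proof can be assembled from the literature. For $\alpha\neq1$, Profeta and Simon \cite[Section 2.1]{PS} compute the potential of a beta density on $[-1,1]$ by means of three hypergeometric identities. From it they derive $\mP^x(T=\infty)$ for $\alpha<1$ (see also Kyprianou et al.\ \cite{KPW}) and the tail of $T$ for $\alpha>1$. One must add the tail for $\alpha=1$ from \cite{BGR}, and harmonicity in the recurrent case from general potential theory, for which see \cite{Po}, Port and Stone \cite{PoSt} and \cite{Iba}. Iba and Rivero \cite{IR} have recently expressed the harmonic function of a compact set through its equilibrium measure, which they identify for stable processes and intervals. Both \cite{Iba} and \cite{IR} work with bounded resolvent densities, which a stable process has only if $\alpha>1$.

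\smallskip

Several ideas below are taken from these works. The beta density is that of \cite{PS}, and of \cite{BGR} in the symmetric case. Centring a resolvent, letting its parameter $q$ tend to $0$ and applying a Tauberian theorem is the method of \cite{BGR,Po}. The centred resolvent density is studied in Fourier form in \cite{Pa,Ya,IR}, and harmonicity is obtained from the limit $q\to0$ in \cite{Iba}. The final step from tails to \eqref{cond} is the standard one, also used in \cite{DKW}.

The simplification is to apply the resolvent to the beta density \emph{before} letting $q\to0$, and to evaluate the limit on the Fourier side. All integrals then converge absolutely for every $\alpha$, and the only one to be computed factorises into two gamma integrals. No hitting distribution, Green function, hypergeometric identity or existence theorem for equilibrium measures is needed, and $\alpha=1$ requires no separate argument.

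\section{Preliminaries}

We recall two pieces of textbook material and then introduce the resolvent on which the proofs rest.

\smallskip

\textbf{Stable laws.} We have $\mE^x[|X_t|^{\alpha/2}]<\infty$ (Sato \cite[Example 25.10]{Sa}). Since $\re\Psi(\theta)$ is a positive multiple of $|\theta|^\alpha$, the increment $X_s-X_0$ has the bounded continuous density
\begin{equation}\label{dens}
p_s(y)=\frac1\pi\re\int_0^\infty\e^{-\ii\theta y-s\Psi(\theta)}\,\dd\theta=s^{-1/\alpha}p_1(s^{-1/\alpha}y),
\end{equation}
with $p_1(0)=\Gamma(1+1/\alpha)\sin(\pi\rho)/\pi>0$. Hence, if $f$ is integrable and vanishes outside $[-1,1]$, then uniformly for $x$ in bounded sets,
\begin{equation}\label{llt}
\lim_{s\to\infty}s^{1/\alpha}\,\mE^x[f(X_s)]=p_1(0)\int_{-1}^1f(y)\,\dd y .
\end{equation}

\textbf{Karamata's theorem.} We use the following version, see Feller \cite[Section XIII.5, Theorem 4]{Fe}. Let $F:[0,\infty)\to[0,1]$ be monotone, let $\gamma>0$ and let $\ell$ be slowly varying at infinity. If $\int_0^\infty\e^{-qs}F(s)\,\dd s\sim q^{-\gamma}\ell(1/q)$ as $q\downarrow0$, then $F(s)\sim s^{\gamma-1}\ell(s)/\Gamma(\gamma)$ as $s\to\infty$.

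\smallskip

\textbf{A beta density and its resolvent.} Put $a=1-\alpha\hat\rho$ and $b=1-\alpha\rho$. Then
\[
a,b\in(0,1),\qquad a+b=2-\alpha,\qquad \Psi(\theta)=\theta^\alpha\e^{\ii\pi(b-a)/2}\quad\text{for }\theta>0 .
\]
Consider the probability density
\[
m(y)=\frac{2^{1-a-b}\,\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,(1+y)^{a-1}(1-y)^{b-1}\1_{\{|y|<1\}}
\]
and its Fourier transform $\varphi(\theta)=\int\e^{-\ii\theta y}m(y)\,\dd y$.

As $\theta\to\infty$ we have $\varphi(\theta)=O(\theta^{-a}+\theta^{-b})$. Indeed, the mass of $m$ outside $I=[-1+1/\theta,1-1/\theta]$ is of this order. So is the integral over $I$, by one integration by parts, because $\int_I|m'|$ and the values of $m$ at the endpoints of $I$ are $O(\theta^{1-a}+\theta^{1-b})$. Since $\alpha+a=1+\alpha\rho$ and $\alpha+b=1+\alpha\hat\rho$ exceed $1$, while $\alpha/2<1$, it follows that
\begin{equation}\label{int}
\int_0^\infty(1\wedge\theta)^{\alpha/2}\,\frac{|\varphi(\theta)|}{\theta^\alpha}\,\dd\theta<\infty .
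\end{equation}
By \eqref{dens} and Fubini's theorem, which \eqref{int} justifies, for $q>0$ and $x\in\mR$,
\begin{equation}\label{res}
U_q(x):=\int_0^\infty\e^{-qs}\,\mE^x[m(X_s)]\,\dd s=\frac1\pi\re\int_0^\infty\frac{\e^{\ii\theta x}\varphi(\theta)}{q+\Psi(\theta)}\,\dd\theta<\infty .
\end{equation}
We set
\[
\kappa(q)=U_q(0),\qquad h_q(x)=U_q(0)-U_q(x).
\]
By \eqref{llt}, $\kappa$ is the Laplace transform of a non-negative function which is asymptotic to $p_1(0)s^{-1/\alpha}$ at infinity. Thus, as $q\downarrow0$, $\kappa(q)$ is asymptotic to a positive multiple of $1$, $\log(1/q)$ or $q^{1/\alpha-1}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. All we use is that
\begin{equation}\label{rv}
q\kappa(q)=\frac{q^{\gamma}}{\ell(1/q)},\qquad\text{with }\gamma=1\wedge\frac1\alpha>0\text{ and }\ell\text{ slowly varying}.
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_harmonic}}

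The following lemma contains the one explicit computation. It uses the classical change of variables linking the beta and gamma integrals. Reading off the answer from complex boundary values is in the spirit of Carleman's treatment \cite{Ca} of Abel's equation on an interval.

\begin{lemma}\label{lem}
For every $x\in\mR$ we have $h_q(x)\to h(x)$ as $q\downarrow0$. Moreover, $|h_q(x)|\le C(1+|x|)^{\alpha/2}$ with $C$ independent of $q$ and $x$.
\end{lemma}

\begin{proof}
For $\theta>0$ and $\im z\ge0$,
\[
|1-\e^{\ii\theta z}|\le 2\wedge(\theta|z|)\le2(1+|z|)^{\alpha/2}(1\wedge\theta)^{\alpha/2}
\qquad\text{and}\qquad |q+\Psi(\theta)|\ge\theta^\alpha .
\]
With \eqref{int} and \eqref{res} this gives the bound on $h_q$. By dominated convergence it also shows that $h_q(x)\to\re H(x)$, where
\[
H(z)=\frac1\pi\int_0^\infty(1-\e^{\ii\theta z})\frac{\varphi(\theta)}{\Psi(\theta)}\,\dd\theta ,
\]
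and that $H$ is continuous on $\{\im z\ge0\}$. It remains to prove that $\re H=h$ on $\mR$.

For $\im z>0$ we differentiate under the integral sign and substitute $u=\theta(1+y)/2$, $v=\theta(1-y)/2$, so that $\dd u\,\dd v=\frac\theta2\,\dd y\,\dd\theta$. All integrals converge absolutely, and
\begin{align*}
H'(z)&=-\frac{\ii}{\pi}\,\e^{\ii\pi(a-b)/2}\int_0^\infty\!\!\int_{-1}^1\theta^{a+b-1}\e^{\ii\theta(z-y)}m(y)\,\dd y\,\dd\theta\\
&=-\ii c\,\e^{\ii\pi(a-b)/2}\int_0^\infty\frac{u^{a-1}}{\Gamma(a)}\,\e^{\ii u(z-1)}\,\dd u\int_0^\infty\frac{v^{b-1}}{\Gamma(b)}\,\e^{\ii v(z+1)}\,\dd v\\
&=-\ii c\,\e^{\ii\pi a}(z-1)^{-a}(z+1)^{-b}.
\end{align*}
In the last step we used $\int_0^\infty u^{a-1}\e^{\ii uw}\,\dd u=\Gamma(a)\e^{\ii\pi a/2}w^{-a}$ for $\arg w\in(0,\pi)$.

As $z$ tends to a real point $y\ne\pm1$, the argument of $\e^{\ii\pi a}(z-1)^{-a}(z+1)^{-b}$ tends to $\pi a$, $0$ or $-\pi b$, according as $y>1$, $|y|<1$ or $y<-1$. Therefore
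\[
\lim_{\varepsilon\downarrow0}\re H'(y+\ii\varepsilon)=c\,|y-1|^{-a}|y+1|^{-b}\times
\begin{cases}
\sin(\pi a), & y>1,\\
0, & |y|<1,\\
-\sin(\pi b), & y<-1,
\end{cases}
\]
which is exactly $h'(y)$. Also $|H'(y+\ii\varepsilon)|\le c\,|y-1|^{-a}|y+1|^{-b}$, and this bound is locally integrable. We may thus let $\varepsilon\downarrow0$ in
\[
\re H(x+\ii\varepsilon)-\re H(\ii\varepsilon)=\int_0^x\re H'(y+\ii\varepsilon)\,\dd y .
\]
Since $H(0)=0$, we obtain $\re H(x)=\int_0^xh'(y)\,\dd y=h(x)$.
\end{proof}

Now let $|x|>1$ and let $\tau\le T$ be a stopping time. As $m(X_s)=0$ for $s<\tau$, the strong Markov property gives $U_q(x)=\mE^x[\1_{\{\tau<\infty\}}\e^{-q\tau}U_q(X_\tau)]$. Inserting $U_q=\kappa(q)-h_q$, we get
\begin{equation}\label{key}
h_q(x)=\kappa(q)\,\mE^x[1-\e^{-q\tau}]+\mE^x\big[\1_{\{\tau<\infty\}}\e^{-q\tau}h_q(X_\tau)\big].
\end{equation}
Note that on $\{T<\infty\}$ we have $|X_T|\le1$ by right-continuity, and so $h(X_T)=0$.

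Take $\tau=t\wedge T$ in \eqref{key} and let $q\downarrow0$. The first term on the right lies between $0$ and $tq\kappa(q)$, and so tends to $0$ by \eqref{rv}. In the second term $|X_\tau|\le1+|X_t|$, so Lemma \ref{lem} and $\mE^x[|X_t|^{\alpha/2}]<\infty$ allow dominated convergence. Hence
\[
h(x)=\mE^x[h(X_{t\wedge T})]=\mE^x\big[\1_{\{t<T\}}h(X_t)\big].
\]
Clearly $h>0$ outside $[-1,1]$, so $h$ is harmonic. \qed

\begin{remark}\label{rem}
Let $\tilde h$ be the function in Theorem \ref{thm_harmonic} with the constant factors deleted, and suppose that $\rho\ne\frac12$ and $\alpha\ne1$, so that the two sines differ. If $\tilde h$ satisfied \eqref{harm}, then so would $h\1_{(1,\infty)}$, which is a linear combination of $h$ and $\tilde h$. This would force $\mP^{-3}(X_t>1,\,t<T)=0$ for all $t$. But for small $t$ there is a positive probability that, during $[0,t]$, the process makes exactly one jump larger than $6$ and otherwise moves by less than $1$. So Theorem \ref{thm_harmonic} fails for $\tilde h$, and so does Theorem \ref{thm_cond} with $\Lambda$ the whole space.

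We claim no novelty for the factors. They appear in \cite{PS}, and they are implicit in the computation for $\alpha<1$ in \cite{DKW}, whose constant contains $\Gamma(1-\alpha\rho)/\Gamma(\alpha\hat\rho)$ and so changes under duality. We believe that the journal version of \cite{DKW} includes them, but have not checked its text.
\end{remark}

\subsection{Proof of Theorem \ref{thm_cond}}

This time take $\tau=T$ in \eqref{key}. On $[-1,1]$ the functions $h_q$ are uniformly bounded and tend to $0$, by Lemma \ref{lem}. So the last term of \eqref{key} vanishes as $q\downarrow0$, and
\[
q\kappa(q)\int_0^\infty\e^{-qs}\,\mP^x(s<T)\,\dd s=\kappa(q)\,\mE^x[1-\e^{-qT}]\longrightarrow h(x).
\]
By \eqref{rv} and Karamata's theorem, for every $|x|>1$,
\begin{equation}\label{tail}
\mP^x(s<T)\sim h(x)\,\frac{s^{\gamma-1}\ell(s)}{\Gamma(\gamma)},\qquad s\to\infty .
\end{equation}
By the Markov property, $\mP^x(\Lambda\mid t+s<T)=\mE^x[\1_\Lambda D_s]$ for $\Lambda\in\cF_t$, where
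\[
D_s=\1_{\{t<T\}}\frac{\mP^{X_t}(s<T)}{\mP^x(t+s<T)} .
\]
Since $\ell(t+s)\sim\ell(s)$, \eqref{tail} shows that $D_s$ converges pointwise to $D=\1_{\{t<T\}}h(X_t)/h(x)$. Each $D_s$ is non-negative with mean one, and $D$ has mean one by Theorem \ref{thm_harmonic}. Scheff\'e's lemma gives $\mE^x[|D_s-D|]\to0$, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm_trans}}

By \eqref{llt} with $f=\1_{[-1,1]}$, there are $r,\delta>0$ such that $\mP^y(|X_r|\le1)\ge\delta$ for all $y\in K$. The Markov property at time $t$ then yields
\[
\delta\,\mP^x(X_t\in K,\,t<T)\le\mP^x(t<T\le t+r).
\]
The integral of the right-hand side over $t\ge0$ is at most $r$. By \eqref{doob},
\[
\mE^{\updownarrow,x}\Big[\int_0^\infty\1_{\{X_t\in K\}}\,\dd t\Big]
\le\frac{\sup_Kh}{h(x)}\int_0^\infty\mP^x(X_t\in K,\,t<T)\,\dd t
\le\frac{r\sup_Kh}{\delta\,h(x)},
\]
and this is finite because $h$ is continuous. \qed

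\end{document}
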